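\documentclass[a4paper,UKenglish,numberwithinsect,cleveref]{lipics-v2021}
\usepackage{mathtools}
\nolinenumbers
\hideLIPIcs

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{plain}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathsf W}
\newcommand{\WSAT}{\mathsf{W}[\mathsf{SAT}]}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\pSSS}{\mathsf{pSSS}}
\newcommand{\Clique}{\mathsf{Clique}}
\newcommand{\SolPG}{\mathsf{SolPG}}
\newcommand{\FPT}{\mathsf{FPT}}
\DeclareMathOperator{\Sym}{Sym}

\title{Reducing Parameterized Subset Sum to Clique, and an Upper Bound for All Solvable Groups}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Reducing parameterized subset sum to clique}
\authorrunning{Claude}
\Copyright{}
\ccsdesc[500]{Theory of computation~Parameterized complexity and exact algorithms}
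\keywords{Subset sum, W-hierarchy, counting, constant-depth reductions, solvable groups}

\begin{document}
\maketitle

\begin{abstract}
Lohrey recently proved that subset sum over the integers, parameterized by
the number of summands, lies in $\W[2]$. We bring this bound down to the
first level, which is optimal, in three settings. The problem is
$\W[1]$-complete for integers of polylogarithmic bit length. For arbitrary
integers, counting solutions is equivalent to counting cliques under
fpt-Turing reductions. Both results are deterministic and unconditional.
The decision problem for arbitrary integers is Turing equivalent to clique
if $\mathsf E$ requires ordinary circuits of exponential size.
Unconditional membership in $\W[1]$ for arbitrary integers remains open,
but we show that constant-depth reductions cannot establish it: such a
many-one reduction to clique exists if and only if the bit length is
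polylogarithmic. Finally, we place parameterized subset sum for all
solvable permutation groups, with no bound on the derived length, in
$\WSAT$.
\end{abstract}

\section{Introduction}

Subset sum is one of Karp's original $\mathsf{NP}$-complete problems
\cite{Karp}. If a solution has to use exactly $k$ of the $m$ input integers,
the problem is also known as $k$-SUM, and exhaustive search inspects about
$m^k$ candidates. We write $\pSSS[\Z]$ for this problem with parameter $k$
and binary-encoded integers. Its position in the hierarchy
\[
 \W[1]\subseteq\W[2]\subseteq\cdots\subseteq\WSAT\subseteq\W[\mathsf P]
\]
has been open since the hierarchy was introduced.

Downey and Fellows \cite{DF} showed that $\pSSS[\Z]$ is $\W[1]$-hard. Buss
and Islam \cite{BI} placed it in $\W[3]$, and Lohrey \cite{Lohrey} recently
improved this to $\W[2]$. Abboud, Lewi, and Williams \cite{ALW} proved
$\W[1]$-completeness for integers of absolute value at most $m^{2k}$, that
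is, for bit length $\mathcal O(k\log m)$. They treat longer integers by
reducing modulo a random prime. They remove the randomness under the
assumption that $\mathsf E=\mathsf{DTIME}(2^{\mathcal O(n)})$ requires
circuits of exponential size even in the presence of SAT gates.

Our first result replaces $\W[2]$ by $\W[1]$ for bit length $(\log m)^c$,
where $c$ is any constant (\cref{thm:polylog}). We use the squaring step of
\cite{ALW}: cut the integers into blocks, guess the carries between the
blocks, and express the resulting vector equation through inner products. A
single application reaches about $\log^2m$ bits. The inner products are
much shorter than the original integers, and they again have to sum to
zero, so the step can be repeated. The same iteration leads from Behrend's
progression-free sets \cite{Behrend} to those of Rankin \cite{Rankin}. A
version of the step for weighted hypergraphs appears in \cite{ABDN}.

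We then consider integers of arbitrary length. We show, without any
assumption, that counting the solutions of $\pSSS[\Z]$ is equivalent to the
$\#\W[1]$-complete problem of counting cliques under deterministic
fpt-Turing reductions (\cref{thm:counting}). The oracle is used to pick
small primes one by one until no spurious solution survives modulo all of
them. Such a greedy choice of primes is known from deterministic algorithms
for 3SUM \cite{CL,FKP}. For the decision problem we obtain Turing
equivalence with clique under the assumption of \cite{ALW} \emph{without}
the SAT gates (\cref{thm:decision}). This is the assumption under which
$\mathsf P=\mathsf{BPP}$ was proved in \cite{IW}. Our proof uses a
compression argument of Je\v r\'abek \cite{Jerabek} and Korten
\cite{Korten}.

The statement one would like to have is that $\pSSS[\Z]$ belongs to $\W[1]$
with no restriction and no assumption. We neither prove nor refute it for
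general fpt-reductions. We do settle it for many-one reductions that are
computed by circuits of constant depth: such a reduction to clique exists
exactly when the bit length is polylogarithmic (\cref{thm:threshold}).
Lohrey's reduction to weighted CNF satisfiability inspects only two
adjacent digits of a number at a time, so it has constant depth when it is
carried out in a base that is a power of two. For constant-depth
reductions, therefore, the range of \cref{thm:polylog} is best possible and
the second level is needed beyond it. The proof plants a random solution
and follows Rossman's method \cite{Rossman}. Lower bounds for
constant-depth circuits that \emph{solve} $k$-SUM, or detect a planted
solution, were obtained in \cite{Lin,Planted}. They do not by themselves
exclude a reduction to clique, which is also hard for such circuits.

Lastly, we turn to subset sum in permutation groups, where the selected
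permutations are multiplied in the order of the input list. For arbitrary
groups the known upper bound is
$\W^{\mathsf{func}}[2]\subseteq\W[\mathsf P]$ \cite{LR}. Lohrey
\cite{Lohrey} proved membership in $\W[2d]$ for every fixed derived length
$d$, and $\W[2]$-hardness for $2$-groups. For unbounded derived length,
even for $2$-groups, only the general bound was available. We prove
membership in $\WSAT$ for the class of all solvable groups
(\cref{thm:solvable}). No inclusion between $\WSAT$ and
$\W^{\mathsf{func}}[2]$ seems to be known. The smallest known formulas for
a product of $k$ arbitrary permutations of $n$ points have size
$n^{\mathcal O(\log k)}$ \cite{HR}, which is too large for an
fpt-reduction. In a solvable group we recurse along a chain of block
systems and pay for each level of the chain only once.

\section{Preliminaries}

\subsection{General notation}

For integers $i,j$ let $[i,j]=\{z\in\Z:i\le z\le j\}$. Logarithms have
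base two, and $\langle\cdot,\cdot\rangle$ is the standard inner product. A
\emph{$k$-set} is a subset of $[1,m]$ of size $k$. Permutations act on the
right, and $\alpha^g$ is the image of $\alpha$ under $g$.

\subsection{Parameterized complexity}

We follow \cite{FG}. An \emph{fpt-reduction} is a many-one reduction that
runs in time $f(k)\cdot\poly(N)$ on inputs of length $N$ with parameter $k$
and produces a parameter of at most $f(k)$, for a computable function $f$.
An \emph{fpt-Turing reduction} is a deterministic oracle algorithm with the
same time bound, all of whose queries have parameter at most $f(k)$.

The problem $\Clique$ asks whether a graph has a clique of size $k$, where
$k$ is the parameter. It is $\W[1]$-complete \cite{DF}, and its counting
version $\#\Clique$ is $\#\W[1]$-complete \cite{FGcount}. The class $\WSAT$
consists of the problems that are fpt-reducible to the following one: does
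a given Boolean formula have a satisfying assignment with exactly $k$ true
variables?

We call a size bound \emph{large} if it exceeds a suitable computable
function of $k$ and of the fixed constants. In a reduction we may assume
that it is large, since the remaining instances can be solved by exhaustive
search in a time that depends only on $k$.

\subsection{Subset sum problems}

\begin{problem}[{$\pSSS[\Z]$}]~\\
Input: binary-encoded integers $a_1,\ldots,a_m,t$ and $k\in[1,m]$.\\
Parameter: $k$.\\
Question: Is there a $k$-set $I$ with $\sum_{i\in I}a_i=t$?
\end{problem}
Such a set $I$ is a \emph{solution}, and $\#\pSSS[\Z]$ asks for the number
of solutions. For a function $\ell:\N\to\N$, the problem $\pSSS[\Z,\ell]$
is the restriction to instances with
$a_1,\ldots,a_m,t\in[0,2^{\ell(m)}-1]$.

\begin{problem}[{$\pSSS[\SolPG]$}]~\\
Input: $g_1,\ldots,g_m,h\in\Sym(n)$, given by their lists of images, such
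that $g_1,\ldots,g_m$ generate a solvable group, and $k\in[1,m]$.\\
Parameter: $k$.\\
Question: Are there indices $x_1<\cdots<x_k$ with
$g_{x_1}\cdots g_{x_k}=h$?
\end{problem}

\section{Subset sum for integers of polylogarithmic bit length}
\label{sec:polylog}

Let $b,s,T\ge1$. For an integer $\tau$ with $|\tau|<2^{bs}$, let
$\mathsf{dig}(\tau)\in\Z^{[0,s-1]}$ be the vector of base-$2^b$ digits of
$|\tau|$, multiplied by the sign of $\tau$. For
$\gamma=(\gamma_1,\ldots,\gamma_{s-1})\in[-T,T]^{s-1}$, put
$\gamma_0=\gamma_s=0$ and let $\mathsf{car}(\gamma)\in\Z^{[0,s-1]}$ have
the entry $\gamma_p-2^b\gamma_{p+1}$ at position $p$. The next lemma is the
squaring step of \cite{ALW}, in a form that can be iterated.

\begin{lemma}\label{lem:square}
Let $\tau_1,\ldots,\tau_T$ be integers with $|\tau_i|<2^{bs}$. Put
$v_i=\mathsf{dig}(\tau_i)$ for $i\in[1,T]$ and $v_0=\mathsf{car}(\gamma)$.
The number of $\gamma\in[-T,T]^{s-1}$ with
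\begin{equation}\label{eq:gram}
 \sum_{i=0}^T\sum_{j=0}^T\langle v_i,v_j\rangle=0
\end{equation}
is one if $\sum_{i=1}^T\tau_i=0$, and zero otherwise. For every $\gamma$,
each inner product in \eqref{eq:gram} has absolute value at most
$4sT^2\,2^{2b}$.
\end{lemma}

\begin{proof}
All entries of the $v_i$ have absolute value at most $2T2^b$, which gives
the last statement. Let $d_p$ be entry $p$ of $v_1+\cdots+v_T$, so that
$\sum_i\tau_i=\sum_pd_p2^{bp}$. The left-hand side of \eqref{eq:gram} is
the squared Euclidean norm of $v_0+\cdots+v_T$. Hence \eqref{eq:gram} is
equivalent to $\gamma_p+d_p=2^b\gamma_{p+1}$ for all $p\in[0,s-1]$. Since
$\gamma_0=0$, this is in turn equivalent to
\begin{equation}\label{eq:carry}
 \gamma_p=2^{-bp}\sum_{q<p}d_q2^{bq}\qquad\text{for all }p\in[1,s].
\end{equation}
So there is at most one suitable $\gamma$, and if there is one, then
$\gamma_s=0$ yields $\sum_i\tau_i=0$.

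Conversely, let $\sum_i\tau_i=0$ and define $\gamma_p$ by \eqref{eq:carry}.
Then $\gamma_s=0$. Each $\gamma_p$ is an integer, because
$\sum_{q<p}d_q2^{bq}=-\sum_{q\ge p}d_q2^{bq}$. Finally, $|\gamma_p|<T$,
because each $\tau_i$ contributes less than $2^{bp}$ in absolute value to
the sum in \eqref{eq:carry}.
\end{proof}

\begin{lemma}\label{lem:to-clique}
Fix an integer $c\ge1$. Suppose we are given an instance of $\pSSS[\Z]$ and
a number $N\ge m$ such that all input integers have absolute value less
than $2^{(\log N)^c}$. In time $f(k)\cdot\poly(N)$, for a computable $f$,
one can compute a graph whose number of $k'$-cliques equals the number of
solutions. Here $k'$ is computable from $k$ and $c$ alone.
\end{lemma}

\begin{proof}
We may assume that $N$ is large; otherwise we count the solutions directly
and output that many disjoint $k'$-cliques. Put
$\lambda=\lceil\log N\rceil$ and $s=\lceil\sqrt\lambda\rceil$.

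We maintain a list of variables with finite domains and a list of
\emph{terms}. A term is an integer-valued function of a specified set of
variables, and it is stored as a table. The first variables are
$x_1,\ldots,x_k$ with domain $[1,m]$. After $r$ rounds the following will
hold.
\begin{enumerate}
\item There are $T_r$ terms. Each has at most $2^r$ variables and absolute
 values less than $2^{L_r}$. Every variable occurs in some term.
\item For any values of $x_1,\ldots,x_k$, the number of assignments to the
 other variables under which the terms sum to zero is one if
 $a_{x_1}+\cdots+a_{x_k}=t$, and zero otherwise.
\end{enumerate}
We start with the terms $a_{x_1},\ldots,a_{x_k},-t$. Thus $T_0=k+1$ and
$L_0=\lambda^c$.

In round $r+1$ we apply \cref{lem:square} to the current terms, with
$T=T_r$ and $b=\lceil L_r/s\rceil$. We add one variable $\gamma$ with
domain $[-T,T]^{s-1}$ and replace the terms by the $T_{r+1}=(T_r+1)^2$
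inner products in \eqref{eq:gram}. Both invariants are preserved with
\[
 L_{r+1}=2\lceil L_r/s\rceil+\lceil\log(4sT_r^2)\rceil+1 .
\]
We perform $3c$ rounds. All $T_r$ are then bounded in terms of $k$ and $c$.
Since $N$ is large, every new domain has size at most $N$, and
\[
 L_{r+1}\le\frac{2L_r}{\sqrt\lambda}+\frac\lambda2
 \le\max\{L_r\lambda^{-1/3},\lambda\}.
\]
Consequently $L_{3c}\le\lambda$.

Let $\tau_1,\ldots,\tau_T$ be the final terms. Add variables $y_0$ and
$y_T$ with domain $\{0\}$, and variables $y_1,\ldots,y_{T-1}$ with domain
$[-T2^\lambda,T2^\lambda]$. Consider the $k'=T+k-1\ge2$ constraints
\begin{equation}\label{eq:constraints}
 y_i=y_{i-1}+\tau_i\quad(i\in[1,T]),\qquad
 x_i<x_{i+1}\quad(i\in[1,k-1]).
\end{equation}
By the second invariant, the assignments that satisfy all constraints are
in bijection with the solutions.

The vertices of the output graph are the pairs consisting of a constraint
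and an assignment to its variables. Two vertices are adjacent if they
belong to different constraints, both assignments satisfy their
constraints, and the assignments agree on common variables. The
$k'$-cliques correspond bijectively to the assignments that satisfy
\eqref{eq:constraints}. Every constraint has at most $8^c+2$ variables, and
every domain has size $\mathcal O(TN)$. This proves the time bound.
\end{proof}

We include the standard reduction in the other direction (compare
\cite{DF,ALW}), since we need it to preserve the number of solutions.

\begin{lemma}\label{lem:from-clique}
Let $\ell(m)=\lceil\log m\rceil^2$. There is an fpt-reduction from
$\Clique$ to $\pSSS[\Z,\ell]$ under which the number of $k$-cliques equals
the number of solutions.
\end{lemma}

\begin{proof}
Let the graph have vertex set $[1,n]$, where $n$ is large. The \emph{types}
are the $K=k+\binom k2$ subsets of $[1,k]$ of size one or two. We use
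vectors with one coordinate for each type and one for each ordered pair of
distinct elements of $[1,k]$. A vector of a given type has entry $1$ at
this type, and entries that are not mentioned are zero.
\begin{itemize}
\item For $i\in[1,k]$ and every vertex $u$, take a vector of type $\{i\}$
 with entry $u$ at all pairs $(i,j)$.
\item For $i<j$ and every edge $\{u,v\}$ with $u<v$, take a vector of type
 $\{i,j\}$ with entry $n-u$ at $(i,j)$ and entry $n-v$ at $(j,i)$.
\end{itemize}
The target has entry $1$ at every type and entry $n$ at every pair. The
sets of $K$ vectors that sum to the target correspond bijectively to the
cliques $u_1<\cdots<u_k$. We read the vectors as numbers in base $Kn+1$, so
that adding $K$ of them causes no carries. This gives $m\ge n$ numbers with
$\mathcal O(k^2\log(kn))\le\ell(m)$ bits each.
\end{proof}

\Cref{lem:to-clique} with $N=2m$ and \cref{lem:from-clique} yield our first
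result.

\begin{theorem}\label{thm:polylog}
For every fixed integer $c\ge2$ and $\ell(m)=\lceil\log m\rceil^c$, the
problem $\pSSS[\Z,\ell]$ is $\W[1]$-complete.
\end{theorem}

\section{Subset sum for arbitrary integers}
\label{sec:arbitrary}

Fix an instance of $\pSSS[\Z]$. For a $k$-set $I$ put
$\sigma(I)=\sum_{i\in I}a_i-t$. Let $N=2^\nu$ be the least power of two
with $N\ge m$ and $|t|+\sum_i|a_i|<2^N$. It is polynomially related to the
input length, and we assume that it is large. Let $\mathcal P$ be the set
of the first $N^4$ primes, all of which are at most $N^5$. Note that
\begin{equation}\label{eq:few}
 \text{if $\sigma(I)\ne0$, then fewer than $N$ primes divide $\sigma(I)$.}
\end{equation}
For a tuple $\overline p$ over $\mathcal P$, let $Z(\overline p)$ be the
set of all $k$-sets $I$ such that every entry of $\overline p$ divides
$\sigma(I)$. This set contains all solutions. We call $\overline p$
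\emph{good} if $Z(\overline p)$ contains nothing else.

\begin{lemma}\label{lem:modular}
Let $Q\in[1,N^{5(k+1)}]$ and $z\in[0,Q-1]$, and consider the $k$-sets $I$
with $\sigma(I)\equiv z\pmod Q$. An fpt-Turing reduction to $\#\Clique$ can
count them. An fpt-Turing reduction to $\Clique$ can find one of them or
report that there is none.
\end{lemma}

\begin{proof}
The congruence holds if and only if
\[
 \sum_{i\in I}(a_i\bmod Q)=((t+z)\bmod Q)+jQ
\]
for some $j\in[0,k-1]$, and this $j$ is unique. We obtain $k$ instances of
$\pSSS[\Z]$ with integers below $kQ\le2^{(\log N)^2}$, to which
\cref{lem:to-clique} applies with $c=2$. To find a set, go through the list
once and delete each entry whose deletion keeps the answer positive.
\end{proof}

\subsection{The counting problem}

\begin{theorem}\label{thm:counting}
The problems $\#\pSSS[\Z]$ and $\#\Clique$ are equivalent under fpt-Turing
reductions.
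\end{theorem}

\begin{proof}
One direction is \cref{lem:from-clique}. For the other, we choose
$p_1,\ldots,p_k\in\mathcal P$ successively. Given $p_1,\ldots,p_j$, we
compute $|Z(p_1,\ldots,p_j,p)|$ for every $p\in\mathcal P$. For this we use
\cref{lem:modular} with $z=0$, where $Q$ is the least common multiple of
the primes. Let $p_{j+1}$ be a prime for which the count is smallest.

Let $e_j$ be the number of non-solutions in $Z(p_1,\ldots,p_j)$, so that
$e_0\le N^k$. The solutions contribute the same amount to every count.
Hence $p_{j+1}$ also minimizes the number of surviving non-solutions. By
\eqref{eq:few}, the average of this number over $p\in\mathcal P$ is at most
$e_j/N^3$. Thus $e_{j+1}\le e_j/N^3$, and $e_k<1$. So $(p_1,\ldots,p_k)$ is
good, and we output $|Z(p_1,\ldots,p_k)|$.
\end{proof}

\subsection{The decision problem}

A decision oracle does not let us compare two tuples of primes. It does let
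us test whether a tuple is good, and a negative answer comes with a short
description of the tuple.

\begin{theorem}\label{thm:decision}
Suppose that there are $\delta>0$ and a language $L\in\mathsf E$ that
requires Boolean circuits of size $2^{\delta n}$ for all sufficiently large
input lengths $n$. Then $\pSSS[\Z]$ and $\Clique$ are equivalent under
fpt-Turing reductions. In particular, $\pSSS[\Z]\in\FPT$ then holds if and
only if $\W[1]=\FPT$.
\end{theorem}

\begin{proof}
By \cref{lem:from-clique,lem:modular}, it suffices to find a good tuple in
$\mathcal P^k$ with an oracle for $\Clique$.

We first show how to test a tuple $\overline p\in\mathcal P^k$. By
\eqref{eq:few}, a set $I\in Z(\overline p)$ is a non-solution if and only
if $\sigma(I)\equiv z\pmod p$ for some $p\in\mathcal P$ that does not occur
in $\overline p$ and some $z\in[1,p-1]$. For each of the $\poly(N)$ pairs
$(p,z)$, the Chinese remainder theorem combines this condition and the
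condition $I\in Z(\overline p)$ into one congruence. With
\cref{lem:modular} we therefore either confirm that $\overline p$ is good
or find a non-solution $I\in Z(\overline p)$.

Put $w=2k\nu$. Identify $[1,N]^{2k}$ with $\{0,1\}^w$ and $\mathcal P^k$
with $\{0,1\}^{2w}$. Define $D:\{0,1\}^w\to\{0,1\}^{2w}$ as follows. The
$r$-th entry of $D(i_1,\ldots,i_k,j_1,\ldots,j_k)$ is the $j_r$-th smallest
prime in $\mathcal P$ that divides $\sigma(\{i_1,\ldots,i_k\})$. If this is
undefined, the entry is $2$. With the instance hard-wired, $D$ has a
circuit of size $N^{c_0}$ for an absolute constant $c_0\ge1$. If
$\overline p$ is not good, then by \eqref{eq:few} the non-solution found
above gives us a preimage of $\overline p$ under $D$.

Fix an integer $C$ with $\delta C>c_0+1$ and put $n=C\nu$. Consider the
complete binary tree with leaf set $\{0,1\}^n$. Label the leaves in $L$
with $1^w$ and the other leaves with $0^w$. This takes time $\poly(N)$. Now
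process the inner nodes from the bottom up. If the children of a node have
labels $z_0$ and $z_1$, test the tuple $z_0z_1$. If it is good, stop.
Otherwise, label the node with a preimage of $z_0z_1$ under $D$.

Suppose that the root receives a label. Given $x\in\{0,1\}^n$, we can start
from this label and, for $i=1,\ldots,n$, apply $D$ and keep the half
selected by $x_i$. This recovers the label of the leaf $x$. So on length
$n$ the language $L$ has a circuit of size
$\mathcal O(n(N^{c_0}+w))\le N^{c_0+1}<2^{\delta n}$. This is impossible
for large $N$. Hence the procedure finds a good tuple after fewer than
$2^n=N^C$ tests.
\end{proof}

\section{Constant-depth reductions to clique}
\label{sec:threshold}

Circuits in this section consist of and-gates and or-gates of unbounded
fan-in over literals and constants. Their size is the number of gates plus
the number of wires. A \emph{constant-depth reduction} from
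$\pSSS[\Z,\ell]$ to $\Clique$ consists of a function $f$, a constant $c$,
and for all $k\le m$ a circuit of depth at most $f(k)$ and size at most
$f(k)m^c$. This circuit maps the bits of $a_1,\ldots,a_m,t$ to the
adjacency matrix of a graph, which has a clique of size $k'$ if and only if
the instance is positive. The number $k'$ depends only on $k$. (A varying
clique size that is bounded in terms of $k$ can be made fixed by adding
universal vertices.) We do not require uniformity. See \cite{CF} for
parameterized constant-depth circuits.

\begin{theorem}\label{thm:threshold}
Let $\ell:\N\to\N$ be polynomially bounded. There is a constant-depth
reduction from $\pSSS[\Z,\ell]$ to $\Clique$ if and only if
$\ell(m)\le(\log m)^{\mathcal O(1)}$.
\end{theorem}

\subsection{Two consequences of the switching lemma}

Fix constants $C$ and $D$, and call a Boolean function \emph{easy} if it
has a circuit of depth at most $D$ and size at most $m^C$. Asymptotic
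notation refers to $m\to\infty$. We use the following standard consequence
of H\aa stad's switching lemma \cite{Hastad}; see
\cite[Section~4.5]{ODonnell}.

\begin{lemma}\label{lem:switching}
There is a constant $e\ge0$, depending only on $C$ and $D$, with the
following property. Let $\varphi$ be easy. Let $Z$ contain each variable of
$\varphi$ independently with probability $\pi=(\log m)^{-e}$, and give the
other variables uniformly random values. With probability
$1-m^{-\omega(1)}$, the restricted function has a decision tree of depth at
most $\log^2m$.
\end{lemma}

A variable is \emph{sensitive} for $\varphi$ at an input $r$ if flipping it
changes $\varphi(r)$. Put $\beta=2(\log m)^{e+2}$. We view a function of a
set $S\subseteq U$ as a function of the characteristic vector of $S$, and
in this sense we speak of the elements of $U$ on which it depends. Part (b)
of the next lemma is a variant of the main lemma of \cite{Rossman}.

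\begin{lemma}\label{lem:easy}
Let $\varphi$ be easy and let $r$ be a uniformly random input.
\begin{enumerate}[\rm(a)]
\item With probability $1-m^{-\omega(1)}$, at most $\beta$ variables are
 sensitive for $\varphi$ at $r$.
\item Suppose that $\varphi$ has $m$ variables, and fix constants $u$ and
 $j$. Choose distinct $i_1,\ldots,i_u\in[1,m]$ uniformly and independently
 of $r$. For $S\subseteq[1,u]$, let $r^S$ be obtained from $r$ by flipping
 the bits $i_s$ with $s\in S$. The probability that
 $S\mapsto\varphi(r^S)$ depends on at least $j$ elements is at most
 $m^{-j+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $Z$ as in \cref{lem:switching}, independently of $r$, and fix the
variables outside $Z$ according to $r$.

(a) Suppose that more than $\beta$ variables are sensitive at $r$. By the
Chernoff bound, more than $\log^2m$ of them lie in $Z$ with probability at
least $1/2$. A decision tree for the restricted function must query all of
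these on input $r$. So the claim follows from \cref{lem:switching}.

(b) Draw $i_1,\ldots,i_u$ from $Z$ if $|Z|\ge\pi m/2$, and from $[1,m]$
otherwise. By symmetry, this gives the required distribution. With
probability $1-m^{-\omega(1)}$ we have $|Z|\ge\pi m/2$ and there is a
decision tree as in \cref{lem:switching}. Fix such $r$ and $Z$ and such a
tree, and put $J=\{i_1,\ldots,i_u\}$.

For $Q\subseteq Z$, let $R(Q)$ be the set of variables that the tree
queries on some input that agrees with $r$ outside $Q$. Then
$|R(Q)|\le2^{|Q|}\log^2m$. Start with $Q=\emptyset$, and add elements of
$(J\cap R(Q))\setminus Q$ to $Q$ one at a time for as long as possible. At
the end, flipping bits in $J\setminus Q$ changes none of the paths taken by
the inputs that agree with $r$ outside $Q$. So $\varphi(r^S)$ depends only
on the elements $s$ with $i_s\in Q$.

The event in question therefore forces the process to make at least $j$
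steps. There are at most $(2^j\log^2m)^j$ candidates for the sequence of
its first $j$ elements. Each candidate is contained in $J$ with probability
at most $(2u/(\pi m))^j$. The product of these two bounds is
$m^{-j+o(1)}$.
\end{proof}

\subsection{Proof of the threshold theorem}

\begin{proof}[Proof of \cref{thm:threshold}]
Suppose first that $\ell(m)\le(\log m)^c$ for all sufficiently large $m$.
If $m$ is not large, we use a lookup table. Otherwise we take the graph
from \cref{lem:to-clique} with $N=m$. Its vertex set does not depend on the
input integers. An entry of its adjacency matrix is determined by comparing
the values of at most two terms, under fixed assignments, with constants.
These values arise from the input by constantly many rounds of
multiplications and iterated additions on $(\log m)^{\mathcal O(1)}$ bits.
Hence each entry has a circuit of fan-in two, size
$(\log m)^{\mathcal O(1)}$ and depth $\mathcal O(\log\log m)$. Cut this
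circuit into constantly many layers of depth at most $\log\log m$. Every
gate is then a function of at most $\log m$ inputs or gates of earlier
layers, and we write it and its negation in disjunctive normal form. This
gives a constant-depth reduction.

Now suppose that $\ell$ is not polylogarithmically bounded and that a
constant-depth reduction exists. We write $\ell$ for $\ell(m)$. Consider
the circuit of the reduction together with $\ell$ copies of it, where the
$p$-th copy receives the target with bit $p$ flipped. For a gate $g$ of the
original circuit, let $g^p$ be the corresponding gate of the $p$-th copy.
There is an integer $C\ge1$, independent of $k$, such that these circuits
have total size at most $m^C$ for large $m$.

Fix $k=4C$, let $D$ be the depth bound for this $k$, and take $e$ and
$\beta$ as above. We let $m\to\infty$ along values with
$\ell>(\log m)^{e+3}$. Replace each gate of fan-in greater than two by a
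tree of binary gates. The resulting circuit has at most $m^C$ gates, and
each of them computes an easy function.

Choose $a_1,\ldots,a_m,b_1,\ldots,b_k\in[0,2^\ell-1]$ and a tuple of
distinct positions $i_1,\ldots,i_k\in[1,m]$ uniformly and independently.
Put $t=(b_1+\cdots+b_k)\bmod2^\ell$. For $S\subseteq[1,k]$, let $X^S$ be
the instance $(a_1,\ldots,a_m,t)$ with $a_{i_s}$ replaced by $b_s$ for all
$s\in S$. Let $X=X^{[1,k]}$. For every proper subset $U$ of $[1,k]$, the
numbers $t$ and $b_s$ $(s\in U)$ are uniform and independent. In
particular, $X^U$ is a uniformly random input. We consider four events.
\begin{enumerate}[\rm(1)]
\item $b_1+\cdots+b_k=t$.
\item In $X$, no $k$-set other than $\{i_1,\ldots,i_k\}$ has a sum of the
 form $t\pm2^p$ with $p\in[0,\ell-1]$.
\item For every gate and every $s\in[1,k]$, at most $\beta$ variables are
 sensitive at $X^{[1,k]\setminus\{s\}}$.
\item For every gate $g$ and every $U\subseteq[1,k]$ with $|U|\le2C$, the
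 restriction of $S\mapsto g(X^S)$ to the subsets of $U$ depends on at most
 $C$ elements.
\end{enumerate}

Event (1) holds if all $b_s$ are less than $2^\ell/k$, so its probability
is at least $k^{-k}$. A $k$-set as in (2) contains an entry that is
independent of $t$ and of all other entries. So (2) fails with probability
at most $2\ell m^k2^{-\ell}=o(1)$. By \cref{lem:easy}(a) and a union bound,
(3) fails with probability $o(1)$.

For (4), fix $g$ and $U$. Since $U\ne[1,k]$, the family
$(X^S)_{S\subseteq U}$ can also be generated as follows. Choose a uniform
target and two uniform lists of $m$ numbers, all independently. Let
$r\in\{0,1\}^m$ select, for each position, one of the two lists. Take $r$
uniformly at random, and let $X^S$ be the instance selected by $r^S$. Once
the target and the two lists are fixed, every input bit is a constant or a
literal in $r$, so $g$ is an easy function of $r$. By \cref{lem:easy}(b),
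the pair $(g,U)$ violates (4) with probability at most $m^{-C-1+o(1)}$.
There are at most $2^km^C$ pairs, so (4) fails with probability $o(1)$.

Hence, for large $m$, we can fix an outcome in which all four events hold.
We claim that for every gate $g$, the function $S\mapsto g(X^S)$ on
\emph{all} subsets of $[1,k]$ depends on at most $C$ elements. An input
gate depends on at most one element. By induction, any other gate depends
only on a set $U$ of at most $2C$ elements. Then $g(X^S)=g(X^{S\cap U})$,
and (4) proves the claim for $g$.

For an output gate $g$ of the original circuit, let
$P_g=\{p:g(X)\ne g^p(X)\}$. Let $p\in P_g$. By the claim, there are at
least $k-2C=k/2$ elements $s$ on which neither $g$ nor $g^p$ depends. For
each of them, bit $p$ of the target is sensitive for $g$ at
$X^{[1,k]\setminus\{s\}}$. Counting the pairs $(p,s)$ with the help of (3)
gives $|P_g|\cdot k/2\le k\beta$, that is, $|P_g|\le2\beta$.

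By (1), the instance $X$ is positive, so its graph has a $k'$-clique. The
edges of this clique are given by at most $(k')^2$ output gates $g$. For
large $m$ we have $\ell>2\beta(k')^2$, so some position $p$ lies in none of
the corresponding sets $P_g$. If we flip bit $p$ of the target in $X$, the
clique is still present. But by (1) and (2), the new instance has no
solution. This contradicts the correctness of the reduction.
\end{proof}

\section{Subset sum for all solvable permutation groups}
\label{sec:solvable}

Throughout this section let $n\ge2$. Formulas are built from variables and
constants with $\wedge$, $\vee$ and $\neg$, and their size is the number of
leaves.

\subsection{Affine labels along a chain of block systems}

Let $G\le\Sym(n)$ be solvable and let $\Omega$ be an orbit of $G$. Take a
maximal chain $P_0,\ldots,P_r$ of $G$-invariant partitions of $\Omega$ in
which each $P_j$ properly refines $P_{j-1}$. Thus $P_0=\{\Omega\}$, the
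partition $P_r$ consists of singletons, and $r\le\log n$. The
\emph{children} of $B\in P_{j-1}$ are the $q_j=|P_j|/|P_{j-1}|$ blocks of
$P_j$ contained in $B$. The following lemma is classical. Orbits, block
systems, stabilizers of blocks and derived series can all be computed in
polynomial time \cite{Seress}.

\begin{lemma}\label{lem:labels}
For each $j\in[1,r]$, the number $q_j$ is a prime power $p^a$. In
polynomial time one can label the children of every $B\in P_{j-1}$
bijectively with the vectors of $\F_p^a$ such that the following holds.
Every $g\in G$ maps the labels of the children of $B$ to the labels of the
children of $B^g$ by an affine map $A(g,B)$.
\end{lemma}

\begin{proof}
Fix $B_0\in P_{j-1}$, and let $H$ be the group that the stabilizer of $B_0$
induces on the children of $B_0$. It is solvable, and it is primitive
because the chain is maximal. Let $V$ be the last nontrivial term of its
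derived series. Every nontrivial normal subgroup of $H$ is transitive. So
the abelian group $V$ is regular, and it is a minimal normal subgroup of
$H$. Hence $V\cong\F_p^a$. We identify the children of $B_0$ with $V$
through the regular action. Since $H$ normalizes $V$, it acts by affine
maps.

For every other $B\in P_{j-1}$, choose an element of $G$ that maps $B_0$ to
$B$ and use it to transport the labels. Then each map $A(g,B)$ is induced
by an element of $H$.
\end{proof}

We encode an affine map of $\F_p^a$ by its $(a+1)\times(a+1)$ matrix, with
entries from $[0,p-1]$ written in binary.

\begin{lemma}\label{lem:affine}
There is a bound $\psi=(2\log n)^{\mathcal O(k)}$ with the following
property. Let $p^a\le n$, $l\le k$ and $u,v\in\F_p^a$. In time
$\poly(\psi)$ one can construct a formula of size at most $\psi$ in the
bits of $l$ affine maps, which expresses that their composition sends $u$
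to $v$.
\end{lemma}

\begin{proof}
Each map has at most $(2\log n)^3$ bits. Expand the matrix product. Modulo
$p$, each coordinate of the image of $u$ becomes a sum of at most
$T=(2\log n)^{3k}$ monomials. Each monomial is a coefficient from $[0,p-1]$
times one bit of each map. Iterated addition has efficiently constructible
formulas of polynomial size. So the bits of this sum, taken over $\Z$, have
formulas of size $\poly(T)$. It remains to compare the sum with the $T$
numbers in $[0,Tp-1]$ that have the required residue, and to take the
conjunction over the $a$ coordinates.
\end{proof}

\subsection{Constructing formulas for product evaluation}

Let $g_1,\ldots,g_m\in G$ and $\alpha\in\Omega$. We use Boolean variables
$Y_{i,x}$ for $i\in[1,k]$ and $x\in[1,m]$. We only consider assignments
that make, for every $i$, exactly one variable $Y_{i,x_i}$ true. For such
an assignment and $i\in[0,k]$, let $B_{i,j}$ be the block of $P_j$ that
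contains $\alpha^{g_{x_1}\cdots g_{x_i}}$.

\begin{lemma}\label{lem:formula}
For all $i\in[1,k]$, $j\in[0,r]$ and $S\subseteq[1,m]\times P_j$ there is a
formula $F(i,j,S)$ that expresses $(x_i,B_{i-1,j})\in S$ and has size at
most
\[
 M(i,j)=m\,|P_j|\,(1+j\psi)^{i-1}.
\]
It can be constructed in time polynomial in $n$, $\psi$ and $M(i,j)$.
\end{lemma}

\begin{proof}
We use induction on $j$. If $j=0$ or $i=1$, the block $B_{i-1,j}$ does not
depend on the assignment. Then a disjunction of at most $m$ variables
$Y_{i,x}$, or the constant $0$, suffices.

Let $j\ge1$ and $i\ge2$. By \cref{lem:labels}, the label of $B_{i-1,j}$
arises from the constant label of $B_{0,j}$ by applying the affine maps
\[
 A(g_{x_l},B_{l-1,j-1})\qquad(l=1,\ldots,i-1)
\]
in this order. Every bit of the $l$-th map is determined by the pair
$(x_l,B_{l-1,j-1})$. It is therefore expressed by a formula $F(l,j-1,S')$
for a suitable set $S'$. We substitute these formulas into the formula of
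\cref{lem:affine}. For every label $v$, this gives a formula $E_v$ of size
at most $\psi\,M(i-1,j-1)$ stating that $B_{i-1,j}$ has label $v$.

Let $S_v$ consist of all $(x,B)\in[1,m]\times P_{j-1}$ such that
$(x,B')\in S$, where $B'$ is the child of $B$ with label $v$. A block is
determined by its parent and its label. Hence we can take
\[
 F(i,j,S)=\bigvee_v\bigl(E_v\wedge F(i,j-1,S_v)\bigr).
\]
The size of this formula is at most
\[
 q_j\bigl(\psi\,M(i-1,j-1)+M(i,j-1)\bigr)
 =m\,|P_j|\,\bigl(1+(j-1)\psi\bigr)^{i-2}(1+j\psi)\le M(i,j).
\]
All sets $S'$ and $S_v$ are computable in polynomial time, which gives the
time bound.
\end{proof}

\begin{theorem}\label{thm:solvable}
The problem $\pSSS[\SolPG]$ belongs to $\WSAT$.
\end{theorem}

\begin{proof}
Let $G$ be the group generated by $g_1,\ldots,g_m$. For every
$\alpha\in[1,n]$, apply \cref{lem:formula} to the orbit of $\alpha$, with
$i=k$, $j=r$ and $S=\{(x,\{\omega\}):\omega^{g_x}=\alpha^h\}$. The
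resulting formula $F_\alpha$ states that
$\alpha^{g_{x_1}\cdots g_{x_k}}=\alpha^h$. We output
\[
 \bigwedge_{i=1}^k\bigvee_{x=1}^mY_{i,x}\ \wedge\
 \bigwedge_{i=1}^{k-1}\bigwedge_{x\ge x'}\neg(Y_{i,x}\wedge Y_{i+1,x'})
 \ \wedge\ \bigwedge_{\alpha=1}^nF_\alpha .
\]
An assignment with exactly $k$ true variables satisfies the first two parts
if and only if it encodes indices $x_1<\cdots<x_k$. It then satisfies the
last part if and only if $g_{x_1}\cdots g_{x_k}=h$. Since $r\le\log n$,
each $F_\alpha$ has size at most $mn(2\log n)^{\mathcal O(k^2)}$. This is
at most $f(k)\,mn^2$ for a computable function $f$, so we have an
fpt-reduction.
\end{proof}

\section{Open problems}

\begin{itemize}
\item Does $\pSSS[\Z]$ belong to $\W[1]$? By \cref{thm:threshold}, a
 many-one reduction that proves this cannot have constant depth. A more
 modest goal is to remove the assumption from \cref{thm:decision}.
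\item Does $\pSSS[\SolPG]$ lie in a fixed level $\W[t]$?
 \Cref{thm:solvable} does not improve the bound $\W[2d]$ from
 \cite{Lohrey} for fixed derived length $d$. We also do not know whether
 membership in $\WSAT$ extends to all permutation groups.
\end{itemize}

\section{Disclosure of AI use}

This paper, including its proofs, was written by an AI system.

\end{document}
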